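\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\lp}{\operatorname{lp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Density estimates of 1-avoiding sets]{Density estimates of 1-avoiding sets via translates and mixed areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the maximal density of a measurable planar set with no two points at distance 1 is strictly smaller than the exact optimum of the linear program behind the best known upper bound, $0.2470$. The same holds for every other finite instance of that program. The gain is explicit, but far too small to change the quoted decimals. For sets with block structure we lower the bound to $\pi/(\pi+6\sqrt3)<0.23213$, which is within $1.3\%$ of the density of Croft's construction.
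\end{abstract}

\maketitle

\section{Introduction}

How large a part of the plane can be occupied by a measurable set in which the distance 1 does not occur? Such sets are called \emph{1-avoiding}, and $m_1(\R^2)$ denotes the supremum of their upper densities. The densest known example is due to Croft \cite{Cr} and has density $0.22936\ldots$. It may well be optimal; see \cite{DL}.

Fourier analysis and linear programming gave the upper bounds $0.2684$ of Oliveira Filho and Vallentin \cite{OV}, $0.2588$ of Keleti, Matolcsi, Oliveira Filho and Ruzsa \cite{KMOR}, and $0.25442$ of Ambrus and Matolcsi \cite{AM}. Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki \cite{ACMVZ} then proved Erd\H os's conjecture that $m_1(\R^2)<1/4$. They attach to each finite set $X\subset\R^2$ a linear program, recalled in Section~\ref{sec2}, whose optimum $\lp(X)$ is an upper bound on $m_1(\R^2)$. They also exhibit a 23-point set $X_{23}$ with $\lp(X_{23})\leq 0.2470$. To our knowledge, this is the current record.

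Our first result goes below the exact optimum of that program, whichever $X$ is used. Let $\eta(X)$ be the least of the following numbers: $1$, the distances $r$ between distinct points of $X$, and the values $|r-1|$ for those $r$ that differ from 1.

\begin{theorem}\label{thm1}
For every set $X\subset\R^2$ of $n\geq2$ points,
\[
m_1(\R^2)\leq\frac{\lp(X)}{1+\varepsilon_X},
\qquad\text{where}\quad
\varepsilon_X=2^{-4n-28}\left(\frac{\eta(X)}{\diam X+2}\right)^6 .
\]
In particular, $m_1(\R^2)<\lp(X_{23})\leq0.2470$.
\end{theorem}

The idea is that the union of a 1-avoiding set with a nearby translate of itself gains area faster than it acquires unit distances, and a finite program cannot rule out such a union. The use of Fourier decay to control perturbations of distance-avoiding sets is familiar from Bukh \cite{Bu}. Linear programming constraints for sets with few unit distances were used by Cohen and Mani \cite{CM}.

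A much larger improvement is possible under a geometric hypothesis. Following \cite{KMOR}, a set has \emph{block structure} if it can be split into blocks so that distances within a block are less than 1 and distances between different blocks exceed 1. Croft's set is of this kind. It was shown in \cite{KMOR} that such sets have density below $1/4$, and we know of no bound for them better than the general one.

\begin{theorem}\label{thm2}
Every measurable planar set with block structure has upper density at most
\[
\beta=\frac{\pi}{\pi+6\sqrt3}=0.23212\ldots
\]
\end{theorem}

The blocks need not be convex or connected. The proof makes the large blocks convex without losing area. It then combines the polygon method of L.~Fejes T\'oth \cite{FT} with Minkowski's inequality for mixed areas. Neither theorem needs a new computer calculation.

These results fall short of the natural goals. Theorem~\ref{thm1} gives no new decimal digit, because $\varepsilon_X$ is extremely small. We have not been able to remove the hypothesis from Theorem~\ref{thm2}, and the optimality of Croft's construction remains open.

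Among related results, D\'ucz and Varga \cite{DV} found a finite unit distance graph with independence ratio below $1/4$. Li and Su \cite{LS} proved that the infimum of these ratios equals $m_1(\R^2)$. Corollary~\ref{cor1} shows that this infimum is not attained. The spherical analogue of the density problem, the double cap conjecture, was recently settled in \cite{IG}.

\section{Relaxed constraints}\label{sec2}

We write $\delta(B)$ for the density of a periodic measurable set $B\subset\R^2$. It is standard that $m_1(\R^2)$ is the supremum of $\delta(A)$ over periodic measurable 1-avoiding sets $A$; see \cite{OV,KMOR}.

Let $B$ be periodic and measurable, but not necessarily 1-avoiding. Expand its indicator function as $\sum_u c_ue^{iu\cdot x}$, and put $\kappa_B(t)=\sum_{|u|=t}|c_u|^2$. The autocorrelation function of $B$ is
\[
f_B(x)=\delta(B\cap(B-x))=\sum_u|c_u|^2\cos(u\cdot x).
\]
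Its average over the circle $|x|=r$ is $\sum_t\kappa_B(t)J_0(tr)$, where $J_0$ is the Bessel function. We measure the unit distances in $B$ by
\[
e(B)=\sum_t\kappa_B(t)J_0(t)\geq0 ,
\]
which vanishes if $B$ is 1-avoiding.

Let $X\subset\R^2$ be finite. A subset of $X$ is \emph{independent} if no two of its points are at distance 1. The program of \cite{ACMVZ} has variables $\kappa(t)$ for $t\geq0$, countably many of them non-zero, and $a(S)$ for $S\subset X$. With the notation $p(S)=\sum_{T\supset S}a(T)$, it maximizes $\sum_t\kappa(t)$ subject to:
\begin{itemize}
\item[(CP)] $\kappa(t)\geq0$ and $a(S)\geq0$;
\item[(C0)] $\sum_t\kappa(t)J_0(t)=0$;
\item[(C1)] $p(\emptyset)=1$, and $p(\{x,y\})=\sum_t\kappa(t)J_0(t|x-y|)$ for all $x,y\in X$, including $x=y$;
\item[(CC)] $p(S)=p(S')$ whenever $S$ and $S'$ are congruent.
\end{itemize}
The supremum is $\lp(X)$. By (CP) and (C1), it is at most 1.

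Fix $x_0\in X$ and consider the random isometry $x\mapsto z+\varphi(x-x_0)$, where $z$ is uniform in a period cell of $B$ and $\varphi$ is uniform in $O(2)$. Let $a_B(S)$ be the probability that $S$ is exactly the set of points of $X$ which land in $B$, and define $p_B$ accordingly. Then $(\kappa_B,a_B)$ satisfies (CP), (C1) and (CC), and its objective value is $\delta(B)$. The left side of (C0) equals $e(B)$. We show that this one defect can be repaired at a cost linear in $e(B)$.

\begin{lemma}\label{relax}
Let $X$ have $n\geq2$ points, and put $\eta=\eta(X)$ and $L=\diam X+2$. Then every periodic measurable set $B$ satisfies
\[
\delta(B)\leq\lp(X)+\Lambda\, e(B),\qquad \Lambda=3\cdot2^{2n+7}(L/\eta)^3 .
\]
\end{lemma}

\begin{proof}
We first construct a feasible solution that is positive on every independent set. For independent $S\subset X$, let $A_S$ be the union of the open discs of radius $\eta/2$ centered at the points of $S+L\Z^2$. The choice of $\eta$ and $L$ makes $A_S$ a 1-avoiding set.

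Suppose that $|z-x_0|<\eta/4$ and that $\varphi$ is a rotation through an angle less than $\eta/(4\diam X)$ in absolute value. Then each point of $X$ moves by less than $\eta/2$, so exactly the points of $S$ land in $A_S$. Hence
\[
a_{A_S}(S)\geq\frac{\pi\eta^2}{16L^2}\cdot\frac{\eta}{8\pi\diam X}\geq 2^{-7}(\eta/L)^3 .
\]
Averaging $(\kappa_{A_S},a_{A_S})$ over all independent $S$ gives a feasible solution $(\kappa^0,a^0)$ with
\[
a^0(S)\geq\gamma:=2^{-n-7}(\eta/L)^3\qquad\text{for every independent }S.
\]

Now write $e=e(B)$. Since $\min J_0<-0.4$, there is a $t_0$ with $J_0(t_0)=-1/3$. Obtain $\kappa'$ from $\kappa_B$ by adding $3e$ at $t_0$. Then $\kappa'$ satisfies (C0). For $|S|\leq2$, define $p'(S)$ from $\kappa'$ by (C1). For $|S|\geq3$, put $p'(S)=p_B(S)$ if $S$ is independent and $p'(S)=0$ otherwise.

The function $p'$ satisfies (CC) and vanishes on all non-independent sets. Since $0\leq p_B(S)\leq e$ on such sets, we have $|p'(S)-p_B(S)|\leq3e$ for every $S$. M\"obius inversion gives $p'(S)=\sum_{T\supset S}a'(T)$, where
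\[
a'(S)=\sum_{T\supset S}(-1)^{|T\setminus S|}p'(T)\geq a_B(S)-3\cdot2^ne\geq-3\cdot2^ne .
\]
Moreover, $a'(S)=0$ if $S$ is not independent. Therefore, with $s=3\cdot2^ne/\gamma=\Lambda e$, the pair
\[
\left(\frac{\kappa'+s\kappa^0}{1+s},\ \frac{a'+sa^0}{1+s}\right)
\]
is feasible. Its objective value is at least $\delta(B)/(1+s)$. Thus $\delta(B)\leq(1+s)\lp(X)\leq\lp(X)+s$.
\end{proof}

\section{Fourier analysis of two translates}

The next lemma is the source of the gain.

\begin{lemma}\label{union}
Let $A$ be a periodic measurable 1-avoiding set, $k$ a positive integer, and $v$ a vector of length $1/k$. Put $B=A\cup(A-v)$ and $d=\delta(B)-\delta(A)$. Then
\[
d\geq\frac{\delta(A)}{k}\qquad\text{and}\qquad e(B)\leq\frac{2\pi(1+\sqrt2)}{\sqrt k}\,d .
\]
\end{lemma}

\begin{proof}
Let $c_u$ be the Fourier coefficients of the indicator of $A$, and set
\[
d(x)=\delta(A)-f_A(x)=\tfrac12\,\delta\bigl(A\,\triangle\,(A-x)\bigr)=\sum_u|c_u|^2(1-\cos(u\cdot x)).
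\]
Thus $d=d(v)$. The triangle inequality for symmetric differences gives $d(jv)\leq jd$ for every positive integer $j$. As $kv$ is a unit vector, $d(kv)=\delta(A)$, and the first assertion follows.

The indicator of $B$ is at most the sum of the indicators of $A$ and $A-v$. Using $\sum_u|c_u|^2J_0(|u|)=e(A)=0$, we obtain
\begin{equation}\label{eB}
\begin{split}
e(B)&\leq\sum_u|c_u|^2\,(2+2\cos(u\cdot v))\,J_0(|u|)\\
&=-2\sum_u|c_u|^2\,(1-\cos(u\cdot v))\,J_0(|u|).
\end{split}
\end{equation}

Fix $u$, and let $y\in[0,\pi]$ be the distance of $u\cdot v$ from $2\pi\Z$. Terms with $y=0$ vanish, so suppose that $y>0$. Choose $j\geq0$ with $\pi/2<2^jy\leq\pi$. Then $1-\cos(2^ju\cdot v)\geq1$. Also $|u|\geq ky$, so the classical estimate $|J_0(t)|\leq\sqrt{2/(\pi t)}$ gives
\[
(1-\cos(u\cdot v))\,|J_0(|u|)|\leq\frac{y^2}{2}\sqrt{\frac{2}{\pi ky}}
\leq\frac{\pi}{\sqrt{2k}}\,2^{-3j/2}\bigl(1-\cos(2^ju\cdot v)\bigr).
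\]
We bound the right side by its sum over all $j\geq0$ and substitute into \eqref{eB}:
\[
e(B)\leq\frac{\sqrt2\,\pi}{\sqrt k}\sum_{j\geq0}2^{-3j/2}d(2^jv)
\leq\frac{\sqrt2\,\pi}{\sqrt k}\,(2+\sqrt2)\,d .\qedhere
\]
\end{proof}

\begin{proposition}\label{gain}
Suppose that $\lambda\geq1$ and that $\delta(B)\leq w+\lambda e(B)$ for every periodic measurable set $B\subset\R^2$. Then
\[
\left(1+\frac1{1600\lambda^2}\right)m_1(\R^2)\leq w .
\]
\end{proposition}

\begin{proof}
Let $A$ be periodic, measurable and 1-avoiding. Apply Lemma~\ref{union} with $k=\lceil(23\lambda)^2\rceil\leq530\lambda^2$. Since $2\pi(1+\sqrt2)<15.18=0.66\cdot23$, we have $\lambda e(B)\leq0.66\,d$. Hence
\[
w\geq\delta(A)+0.34\,d\geq\left(1+\frac{0.34}{530\lambda^2}\right)\delta(A)\geq\left(1+\frac1{1600\lambda^2}\right)\delta(A).
\]
Take the supremum over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
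By Lemma~\ref{relax}, Proposition~\ref{gain} applies with $w=\lp(X)$ and $\lambda=\Lambda$. Since $9\cdot1600<2^{14}$, we have $1600\Lambda^2<1/\varepsilon_X$.
\end{proof}

The same proposition sharpens the inequality $\alpha(G)\geq m_1(\R^2)\,n$ of Larman and Rogers \cite{LR}.

\begin{corollary}\label{cor1}
There is a constant $c>0$ such that every planar unit distance graph $G$ on $n$ vertices has independence number
\[
\alpha(G)\geq m_1(\R^2)\,n+cn^{1/3}.
\]
\end{corollary}

\begin{proof}
Let $G$ have $m$ edges. The size of any set of vertices is at most $\alpha(G)$ plus the number of edges it spans. Averaging over random copies of $G$ gives $n\delta(B)\leq\alpha(G)+m\,e(B)$. Apply Proposition~\ref{gain} with $w=\alpha(G)/n$ and $\lambda=\max(1,m/n)$, and use the bound $m=O(n^{4/3})$ of \cite{SST}.
\end{proof}

\section{Convex blocks}

We turn to Theorem~\ref{thm2}. From now on, $|E|$ denotes the area of a set $E$, and $\D$ is the closed unit disc. Call a finite family of non-empty sets \emph{admissible} if the following conditions hold:
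\begin{itemize}
\item each member is a finite union of compact convex polygons, where segments and points are allowed;
\item each member has diameter at most 1;
\item any two members are at distance at least 1.
\end{itemize}

\begin{lemma}\label{hulls}
The convex hulls of two members of an admissible family are at distance at least $\sqrt3/2$.
\end{lemma}

\begin{proof}
Let $x=\sum\lambda_ia_i$ and $y=\sum\mu_jb_j$ be convex combinations of points of the two members. Then
\[
|x-y|^2=\sum_{i,j}\lambda_i\mu_j|a_i-b_j|^2-\sum_{i<i'}\lambda_i\lambda_{i'}|a_i-a_{i'}|^2-\sum_{j<j'}\mu_j\mu_{j'}|b_j-b_{j'}|^2 .
\]
The first sum is at least 1, and each of the other two is less than $1/2$. So the hulls are disjoint. Their distance is therefore attained between a vertex of one and a point on an edge of the other. For such a pair, the last two sums total at most $1/4$.
\end{proof}

Passing to convex hulls may thus violate the distance condition. For a large block, however, the area gained pays for what must be removed from the other blocks.

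\begin{lemma}\label{convex}
An admissible family contained in a convex set $Q$ can be replaced by an admissible family in $Q$, of no smaller total area, in which every member whose convex hull has area at least $0.3$ is convex.
\end{lemma}

\begin{proof}
Let $E$ be a non-convex member whose convex hull $H$ has $|H|\geq0.3$. Replace $E$ by $H$, delete from the other members all points at distance less than 1 from $H$, and discard any member that becomes empty. We show that this step preserves admissibility, does not decrease the total area, and keeps convex members convex. The lemma then follows by repeating the step finitely many times.

Let $p$ be a deleted point. By Lemma~\ref{hulls}, $p\notin H$. The vertices of $H$ belong to $E$, so the point of $H$ nearest to $p$ is not a vertex. It therefore lies inside an edge $[a,b]$, of length $\ell\leq1$ and with outer unit normal $\nu$. Choose coordinates with $a=(-\ell/2,0)$, $b=(\ell/2,0)$ and $\nu=(0,1)$. Then $p$ lies in the open rectangle
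\[
R=(-\ell/2,\ell/2)\times(0,1).
\]
The step thus removes from the other members one open rectangle for each edge of $H$, and the new family is admissible.

Write $p=(x,y)$ and $s=\ell/2-|x|\in(0,1/2]$. As $p$ is at distance at least 1 from $a$ and $b$,
\[
0<1-y\leq1-\sqrt{1-s^2}\leq(2-\sqrt3)\,s=s\tan(\pi/12).
\]
Hence $p-\nu$ lies in the isosceles triangle with base $[a,b]$ and base angles $\pi/12$, on the same side as $H$. Also, $p-\nu$ is not an interior point of $E$, because $p$ is at distance at least 1 from $E$.

Let $o$ be the centroid of $H$. By the Winternitz--Gr\"unbaum theorem \cite{Gr}, the line $ao$ leaves at least $4/9$ of the area of $H$ on each side. The part containing $b$ lies in a sector of radius 1 and angle $\angle oab$. Thus
\[
\angle oab\geq\tfrac89|H|>\pi/12,
\]
and likewise $\angle oba>\pi/12$. Consequently, $p-\nu$ lies in the triangle $oab$. These triangles, taken over all edges, tile $H$. Since the boundary of $E$ is a null set, the deleted area is at most $|H\setminus E|$.

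Finally, suppose that a convex member $C$ meets $R$. The points of the boundary of $R$ with $y<1$ are at distance less than 1 from $a$ or $b$, so $C$ misses them. The connected set $C\cap\{y<1\}$ is therefore contained in $R$. The half-plane $\{y\geq1\}$ is at distance 1 from $H$, so what remains of $C$ is exactly $C\cap\{y\geq1\}$. This set is convex or empty.
\end{proof}

\section{Mixed areas and numerical bounds}

We use the following standard facts about the mixed area $V(K,M)$ of planar compact convex sets; see \cite{Sch}. It is non-negative, monotone and Minkowski linear in each variable. We have $V(K,K)=|K|$, and $2V(K,\D)$ is the perimeter of $K$. Minkowski's inequality states that $V(K,M)^2\geq|K||M|$.

A convex set of diameter at most 1 has perimeter at most $\pi$ and area at most $\pi/4$. A convex $n$-gon of area $a$ has perimeter at least $2\sqrt{\tau_na}$, where $\tau_n=n\tan(\pi/n)>\pi$. Put $\rho=(\sqrt3-1)/2$.

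\begin{lemma}\label{cell}
Let $K$ be a compact convex set of diameter at most 1, and let $P$ be a convex $n$-gon. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $K+\frac12\D\subset P$;
\item[(b)] $|K|\leq0.3$ and $K+\rho\D\subset P$.
\end{itemize}
Then $|K|\leq\beta|P|+0.02\,(n-6)$.
\end{lemma}

\begin{proof}
Write $a=|P|$ and $\tau=\tau_n$. If $K+t\D\subset P$, then
\begin{equation}\label{mixed}
V(K,P)\leq V(P,P)-tV(\D,P)\leq a-t\sqrt{\tau a},
\end{equation}
and Minkowski's inequality gives
\begin{equation}\label{bm}
\sqrt{|K|}+t\sqrt\tau\leq\sqrt a .
\end{equation}

In case (b), by \eqref{bm} it suffices to check that
\[
\beta(s+\rho\sqrt\tau)^2-s^2\geq0.02\,(6-n)\qquad\text{for }0\leq s\leq\sqrt{0.3}.
\]
The left side is concave in $s$, so only the endpoints matter. At $s=0$ it exceeds $\beta\rho^2\pi>0.09$. At $s=\sqrt{0.3}$ it exceeds $0.03$ for all $n$, since $\tau>\pi$. For $n\leq4$ it exceeds $0.07$ there, since $\tau\geq4$. This settles (b).

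In case (a), put $x=\tau/\pi>1$ and write $a=\tau(1-y)^2$, where $y\leq1/2$ by \eqref{bm}. Let
\[
F_n=\frac\pi4-\frac{\pi\tau_n}{\tau_n+6\sqrt3}.
\]
We claim that
\begin{equation}\label{claim}
|K|-\beta a\leq\max\{F_n,\,-\beta\tau/4\}.
\end{equation}
If $y\leq0$, then $|K|-\beta a\leq\pi/4-\beta\tau\leq F_n$.

Suppose next that $0<y\leq y_0:=(x-1)/(2x)$. For $r\geq0$, apply Minkowski's inequality to $K$ and $P+r\D$. Using \eqref{mixed} and $V(K,\D)\leq\pi/2$, we get
\[
|K|\leq\frac{\bigl(a-\frac12\sqrt{\tau a}+\frac12\pi r\bigr)^2}{a+2r\sqrt{\tau a}+\pi r^2}.
\]
With $r=(1-y)(u-x)$, where $u\geq x$, this becomes
\[
|K|\leq\frac\pi4\cdot\frac{(u-2xy)^2}{u^2-x(x-1)}.
\]
The choice $u=(x-1)/(2y)$ is allowed because $y\leq y_0$, and it yields
\begin{equation}\label{quad}
|K|\leq\frac\pi4-\frac{\tau y^2}{x-1}.
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\frac{y^2}{x-1}+\beta(1-y)^2\geq\frac1{x-1+1/\beta}=\frac{\pi}{\tau+6\sqrt3}.
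\]
Together with \eqref{quad}, this gives $|K|-\beta a\leq F_n$.

Finally, let $y_0\leq y\leq1/2$. By \eqref{bm},
\[
|K|-\beta a\leq\tau(\tfrac12-y)^2-\beta\tau(1-y)^2 ,
\]
and the right side is convex in $y$. At $y=y_0$, its first term equals the right side of \eqref{quad}, so its value there is at most $F_n$. At $y=1/2$, its value is $-\beta\tau/4$. This proves \eqref{claim}.

We have $-\beta\tau/4<-0.18<0.02\,(n-6)$. The following table shows that $F_n\leq0.02\,(n-6)$ as well. Its last column uses only $\tau_n>\pi$.
\[
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&\geq9\\ \hline
\text{upper bound on }F_n&-0.26&-0.087&-0.028&0&0.016&0.026&0.057
\end{array}
\]
This completes case (a).
\end{proof}

The last ingredient is a lemma of L.~Fejes T\'oth \cite{FT}; see also \cite[Chapter~3]{PA}. It states that if $N$ convex bodies with disjoint interiors lie in a convex hexagon, then they are contained in $N$ convex polygons which lie in the hexagon, have disjoint interiors, and have at most $6N$ sides in total.

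\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $A$ be measurable with block structure, and let $Q$ be a regular hexagon of side $h\geq1$. Take a compact subset of $A\cap Q$ of area at least $|A\cap Q|-1$. It meets finitely many blocks. Its intersections with them are compact, have diameters less than 1, and are at mutual distances greater than 1. Covering these pieces by sufficiently small squares gives an admissible family within distance $1/2$ of $Q$.

Apply Lemma~\ref{convex} to this family, and let $K_1,\dots,K_N$ be the convex hulls of the resulting members. Then $\sum|K_i|\geq|A\cap Q|-1$. Put
\[
C_i=\begin{cases}K_i+\frac12\D&\text{if }|K_i|\geq0.3,\\[2pt] K_i+\rho\D&\text{otherwise.}\end{cases}
\]
The hulls of the first kind are themselves members of the family, so they are at mutual distances at least 1. Any two hulls are at distance at least $\sqrt3/2=\frac12+\rho$, by Lemma~\ref{hulls}. The bodies $C_i$ therefore have disjoint interiors. They lie in a regular hexagon $Q'$ of area $|Q|+O(h)$.

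Let $P_i\supset C_i$ be the polygons given by Fejes T\'oth's lemma, and let $P_i$ have $n_i$ sides. Lemma~\ref{cell} yields
\[
\sum_i|K_i|\leq\beta\sum_i|P_i|+0.02\sum_i(n_i-6)\leq\beta|Q'| .
\]
Hence $|A\cap Q|\leq\beta|Q|+O(h)$, uniformly in the position of $Q$. Tile the plane by translates of $Q$ and let $h\to\infty$.
\end{proof}

In particular, a 1-avoiding set of density above $\beta$ must have a thin component.

\begin{corollary}
If every connected component of a measurable 1-avoiding planar set contains a disc of radius greater than $1/6$, then the set has upper density at most $\beta$.
\end{corollary}

\begin{proof}
By connectedness, the distances between points of two components are either all less than 1 or all greater than 1. Call the components \emph{near} in the first case. Each component is near to itself.

Suppose that one component is near to two others which are not near to each other. Choose discs of a common radius $r>1/6$ in the three components. The triangle inequality for their centers gives $1+2r\leq2(1-2r)$, a contradiction. Thus nearness is an equivalence relation, the set has block structure, and Theorem~\ref{thm2} applies.
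\end{proof}

\end{document}
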